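\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{SPHERICAL VARIETIES ARE OF CLUSTER TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every spherical variety in characteristic zero contains an open torus whose invariant volume form vanishes along no divisor. In particular, every projective spherical variety is of cluster type. The complement of the polar divisor is a smooth affine log Calabi--Yau variety, covered outside codimension two by this torus and by finitely many mutations of it. As an application, we write the coordinate ring of any factorial affine spherical variety as an intersection of rings of Laurent polynomials.\\
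\textit{keywords}: Spherical varieties, Anticanonical divisors, Cluster type varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Brion and Luna determined an effective anticanonical divisor of an arbitrary spherical variety in \cite{Br97} and \cite{Lu97}. It is the sum of the $G$-stable prime divisors and of certain multiples of the colors. For a toric variety it is the polar divisor of the invariant volume form of the open torus. In general it is not even reduced. One obtains a log canonical pair by moving the colors into general position (see \cite{AB04}, \S5), but there is no reason for such a pair to be birational to a toric pair.

A projective variety is of cluster type, roughly speaking, if it contains an open torus whose invariant volume form has no zeros on the variety (see \S\ref{sec:cluster} for the definition). The torus is not required to act. This notion was introduced in \cite{Co23} and \cite{EFM24}, following the geometric description of cluster algebras in \cite{GHK15}. It is more restrictive than being rational and Fano. For example, it fails for a del Pezzo surface of degree one whose singular anticanonical curves are all cuspidal.

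The most familiar spherical varieties have this property. For flag varieties it comes from the chamber minors of \cite{BZ97} and \cite{GLS08} and from the anticanonical divisor of \cite{KLS14}. For a semisimple group it comes from the open double Bruhat cell (see \cite{BFZ05}). See also \cite{Fr24} for cluster structures on some Cox rings. To our knowledge, it was not known whether all spherical varieties are of cluster type.

We prove that they are. Given a spherical homogeneous space, we construct one open torus whose volume form has no zeros on any embedding (see Theorem \ref{thm:main} and Corollary \ref{cor:cluster}). We make no assumption on the singularities, and we do not use the classification of spherical subgroups. The complement $U$ of the polar divisor is smooth and affine, and it does not depend on the embedding. Thus $U$ belongs to the class of varieties whose mirror algebras are constructed in \cite{KY23}.

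The proof goes as follows. The open $B$-orbit is the product of a unipotent group $N$ and a torus. In the case of a flag variety, the chamber minors are coordinates on $N$ because they satisfy a triangular recursion. This recursion only involves the action of $N$ on the fundamental representations. Hence it survives under any $N$-equivariant \emph{linear} maps from these representations to the functions on the open $B$-orbit. We produce such maps with controlled poles along the colors, after assigning a color to each simple root which moves one. The resulting volume form has no zeros provided that no color is used too often, and Hall's marriage theorem gives such an assignment (see Proposition \ref{prop:choice}).

We also describe the divisors of $U$ which do not meet the torus. Each of them gives an exchange relation and a new open torus (see Theorem \ref{thm:exchange}). It follows that the coordinate ring of a factorial affine spherical variety has a description like that of the upper bounds of \cite{BFZ05} (see Corollary \ref{cor:factorial}). This applies to the Cox ring of any smooth projective spherical variety.

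\section{Notation}

We collect here the known facts which we need. A general reference for spherical varieties is \cite{Ti11}.

\subsection{First definitions}\label{sec:def}

Let $G$ be a connected reductive group over an algebraically closed field $\kk$ of characteristic zero, and let $B$ be a Borel subgroup. Passing to a finite cover, we assume that $G$ is the product of a torus and a simply connected semisimple group. We fix a \emph{spherical} homogeneous space $O=G/H$, that is, one with an open $B$-orbit $O^\circ$, and we set $n=\dim O$. An \emph{embedding} of $O$ is a normal $G$-variety containing $O$ as an open orbit. The spherical varieties are the embeddings of such spaces. We write $\partial X$ for the sum of the $G$-stable prime divisors of an embedding $X$.

Let $P\supset B$ be the stabilizer of $O^\circ$ and let $N$ be its unipotent radical. By the local structure theorem (see \cite{BLV86} and \cite{Ti11}, \S4), there are a Levi subgroup $L$ of $P$, a quotient torus $A$ of $L$ and a $P$-equivariant isomorphism
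\begin{equation}\label{eq:local}
O^\circ\cong N\times A .
\end{equation}
Here $N$ acts by left multiplication on the first factor, while $L$ acts by conjugation on $N$ and by translations on $A$. In particular $O^\circ$ is affine.

We fix a maximal torus $T\subset L\cap B$. Let $S=\{\alpha_1,\dots,\alpha_r\}$ be the set of simple roots, let $\omega_1,\dots,\omega_r$ be the fundamental weights and let $\rho$ be their sum. Let $S^p\subset S$ be the set of simple roots of $L$. We denote by $w_0$ and $w_L$ the longest elements of the Weyl groups of $G$ and $L$, and by $\kappa$ the sum of the roots of $N$. If $2\rho_L$ is the sum of the positive roots of $L$, then
\begin{equation}\label{eq:kappa}
\kappa=2\rho-2\rho_L=\rho+w_L\rho .
\end{equation}
Let $\Xi$ be the lattice of weights of the $B$-eigenvectors in $\kk(O)$. It is the character group of $A$, so it is orthogonal to $S^p$.

We write $V(\lambda)$ for the simple $G$-module with highest weight $\lambda$, and $v_\lambda$ for a fixed highest weight vector. Recall that $V(\lambda)^N$ is the simple $L$-module with highest weight $\lambda$.

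\subsection{Colors}\label{sec:colors}

The \emph{colors} are the irreducible components of $O\smallsetminus O^\circ$. They are divisors, and we denote their set by $\calD$. We use the same letter for a color and for its closure in an embedding. A simple root $\alpha$ \emph{moves} a color $D$ if $D$ is not stable under the minimal parabolic subgroup associated with $\alpha$. The simple roots which move some color are those of $S\smallsetminus S^p$. The order of vanishing of $B$-eigenfunctions along $D$ defines a linear form $c(D)$ on $\Xi$.

We need the following results of Luna (see \cite{Lu97}, \cite{Lu01} and \cite{Ti11}, \S30.10).

\begin{prop}\label{prop:luna}
The set $S\smallsetminus S^p$ is the disjoint union of three subsets $S^a$, $S^{2a}$ and $S^b$ with the following properties.
\begin{enumerate}
\item If $\alpha\in S^a$, then $\alpha\in\Xi$, it moves exactly two colors $D^+$ and $D^-$, and $c(D^+)+c(D^-)=\alpha^\vee|_\Xi$.
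\item If $\alpha\in S^{2a}$, then $2\alpha\in\Xi$ and $\alpha$ moves exactly one color.
\item If $\alpha\in S^b$, then it moves exactly one color $D$, and $c(D)=\alpha^\vee|_\Xi$.
\item If two distinct simple roots $\alpha$ and $\beta$ move the same color, then both are in $S^a$ or both are in $S^b$. In the second case they are orthogonal and $\alpha+\beta\in\Xi$.
\end{enumerate}
\end{prop}

Accordingly, each color has a well defined type $a$, $2a$ or $b$.

We fix a $G$-linearization of $\calO_O(D)$ for each color $D$. The canonical section $f_D$ is a $B$-eigenvector, and the stabilizer of the line $\kk f_D$ is the stabilizer of $D$. Hence the weight $\omega_D$ of $f_D$ is dominant, and $\la\omega_D,\alpha^\vee\ra\geq1$ if and only if $\alpha$ moves $D$.

Let $E=\sum e_DD$ be an effective combination of colors. The section $f_E=\prod f_D^{e_D}$ generates a simple submodule $M_E$ of $H^0(O,\calO_O(E))$, with highest weight $\sum e_D\omega_D$. This weight is a character of $L$, so $M_E^N=\kk f_E$. For every embedding $X$ we have
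\begin{equation}\label{eq:poles}
\dv_X(s/f_E)+E\geq0\qquad\text{for all } s\in M_E\smallsetminus\{0\}.
\end{equation}
This is clear on $O$. If $F$ is a component of $\partial X$, then $g\mapsto\ord_F(gf_E/f_E)$ is a homomorphism $G\to\mathbb Z$, because $\ord_F$ is $G$-invariant. It is zero because $G$ is generated by divisible subgroups. Since the $gf_E$ span $M_E$, we obtain \eqref{eq:poles}.

\subsection{The canonical divisor}

Let $a_1,\dots,a_m$ be a basis of the characters of $A$ and let $\Omega_N$ be an invariant volume form on $N$. By \eqref{eq:local},
\[
\Omega_0=\Omega_N\wedge\dlog a_1\wedge\dots\wedge\dlog a_m
\]
is a volume form on $O^\circ$. Up to a scalar, its inverse is the only $B$-semi-invariant rational anticanonical section of weight $\kappa$.

\begin{prop}[see \cite{Br97}, \S4, \cite{Lu97}, \S3.6, and also \cite{GH15}]\label{prop:canonical}
For every embedding $X$ of $O$ we have
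\[
-\dv_X\Omega_0=\partial X+\sum_{D\in\calD}m_DD .
\]
Here $m_D=1$ if $D$ has type $a$ or $2a$, and $m_D=\la\kappa,\alpha^\vee\ra\geq2$ if $D$ is moved by $\alpha\in S^b$.
\end{prop}

\subsection{Varieties of cluster type}\label{sec:cluster}

A \emph{log Calabi--Yau pair} is a log canonical pair $(X,\Gamma)$ such that $X$ is projective, $\Gamma$ is effective and $K_X+\Gamma\sim_{\mathbb Q}0$. An example is $(\PP^n,\Sigma)$, where $\Sigma$ is the sum of the coordinate hyperplanes. Following \cite{EFM24}, we say that $(X,\Gamma)$ is of \emph{cluster type} if there is a crepant birational map $(\PP^n,\Sigma)\dashrightarrow(X,\Gamma)$ whose exceptional locus meets $\Gm^n$ in codimension at least two. A projective variety is of cluster type if it underlies such a pair.

A \emph{torus chart} of a normal variety $X$ is an open subset $\TT\cong\Gm^n$. If $z_1,\dots,z_n$ are coordinates on $\TT$, then
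\[
\Omega_\TT=\dlog z_1\wedge\dots\wedge\dlog z_n
\]
depends only on $\TT$, up to sign. A wedge product of logarithmic differentials has at most a simple pole along any prime divisor of any normal birational model.

Suppose that $\Gamma=-\dv_X\Omega_\TT$ is effective. Then $\Gamma$ is reduced and $K_X+\Gamma\sim0$. The crepant transform of $\Gamma$ on another model $X'$ is $-\dv_{X'}\Omega_\TT$, so $(X,\Gamma)$ is log canonical. If $X$ is projective, the inclusion $\TT\subset X$ then shows that $(X,\Gamma)$ is of cluster type.

\section{A choice of colors}

The next statement is the combinatorial part of the construction.

\begin{prop}\label{prop:choice}
One can assign to each $\alpha\in S\smallsetminus S^p$ a color $D_\alpha$ moved by $\alpha$, in such a way that
\[
\sum_{\alpha\in S\smallsetminus S^p}\bigl(\la\kappa,\alpha^\vee\ra-1\bigr)D_\alpha\ \leq\ \sum_{D\in\calD}m_DD .
\]
\end{prop}

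Only the roots of $S^a$ leave a choice. A color of type $a$ can be moved by many simple roots, but it may be used only once.

\begin{proof}
Let $I$ be a subset of $S^a$. Since $I\subset\Xi$ and the Cartan matrix of $I$ is invertible, the linear forms $\alpha^\vee|_\Xi$ with $\alpha\in I$ are linearly independent. By Proposition \ref{prop:luna}(1), they lie in the span of the $c(D)$, where $D$ runs over the colors moved by some element of $I$. So there are at least $|I|$ such colors. By Hall's theorem we can choose the $D_\alpha$ with $\alpha\in S^a$ pairwise distinct. For the other roots, $D_\alpha$ is the unique color moved by $\alpha$.

We now compare the coefficients of a color $D$ on the two sides. Note that $\la\kappa,\alpha^\vee\ra=2$ whenever $\alpha$ is orthogonal to $S^p$, by \eqref{eq:kappa}.

Suppose that $D$ has type $a$ or $2a$. Then $D=D_\alpha$ for at most one $\alpha$, by our choice and by Proposition \ref{prop:luna}(4). Such a root satisfies $2\alpha\in\Xi$, so it is orthogonal to $S^p$. Thus the coefficient on the left is at most $1=m_D$.

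Suppose that $D$ has type $b$. If only one simple root moves $D$, the coefficient on the left is $m_D-1$. Assume that two distinct simple roots $\alpha$ and $\beta$ move $D$. Then $\alpha+\beta\in\Xi$, and $c(D)$ takes on it the value $\la\alpha+\beta,\alpha^\vee\ra=2$. A third simple root $\gamma$ moving $D$ would be orthogonal to $\alpha$ and $\beta$, which contradicts $c(D)=\gamma^\vee|_\Xi$. Moreover, for $\delta\in S^p$ the integers $\la\alpha,\delta^\vee\ra$ and $\la\beta,\delta^\vee\ra$ are non-positive and have sum zero. Hence $\alpha$ and $\beta$ are orthogonal to $S^p$, and the coefficient on the left is $1+1=m_D$.
\end{proof}

We fix such an assignment. For $1\leq i\leq r$ and $\alpha\in S\smallsetminus S^p$ we set
\[
b_{i\alpha}=\la w_L\omega_i,\alpha^\vee\ra,\qquad E_i=\sum_{\alpha\in S\smallsetminus S^p}b_{i\alpha}D_\alpha,\qquad E_0=\sum_{D\in\calD}m_DD-\sum_{i=1}^rE_i .
\]

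\begin{cor}\label{cor:effective}
The divisors $E_0,E_1,\dots,E_r$ are effective.
\end{cor}

\begin{proof}
We have $b_{i\alpha}\geq0$ because $w_L\alpha$ is a positive root. By \eqref{eq:kappa}, $\sum_ib_{i\alpha}=\la w_L\rho,\alpha^\vee\ra=\la\kappa,\alpha^\vee\ra-1$. So $E_0\geq0$ is the inequality of Proposition \ref{prop:choice}.
\end{proof}

\section{A torus chart of a spherical variety}

We first construct the torus and then deduce the properties of its polar divisor.

\begin{thm}\label{thm:main}
Let $O$ be a spherical homogeneous space. There are a $T$-stable torus chart $\TT\subset O^\circ$ and an affine open subset $U$, with $\TT\subset U\subset O$, such that for every embedding $X$ of $O$:
\begin{enumerate}
\item the divisor $\Gamma_X=-\dv_X\Omega_\TT$ is effective and reduced;
\item the complement of $\Gamma_X$ in $X$ is $U$. In particular $\Gamma_X\geq\partial X$.
\end{enumerate}
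\end{thm}

We need two lemmas. The first realizes the fundamental representations as $N$-modules of functions on $O^\circ$, with poles bounded by the $E_i$. The second shows that the images of suitable extremal vectors are coordinates.

\begin{lem}\label{lem:lift}
For each $1\leq i\leq r$ there is an $N$-equivariant linear map $\psi_i:V(\omega_i)\to\kk[O^\circ]$ such that $\psi_i(v_{\omega_i})=1$ and the image of $\psi_i$ is contained in $f_{E_i}^{-1}M_{E_i}$. It sends each weight space of $T$ into a weight space.
\end{lem}

\begin{proof}
Let $\mu=\sum_\alpha b_{i\alpha}\omega_{D_\alpha}$ be the weight of $f_{E_i}$, and set $\nu=\mu-w_L\omega_i$. We claim that $\nu$ is dominant. If $\delta\in S^p$, then $\la\mu,\delta^\vee\ra=0$, and $\la w_L\omega_i,\delta^\vee\ra\leq0$ because $w_L\delta$ is negative. If $\alpha\in S\smallsetminus S^p$, then $\alpha$ moves $D_\alpha$, so
\[
\la\mu,\alpha^\vee\ra\geq b_{i\alpha}\la\omega_{D_\alpha},\alpha^\vee\ra\geq b_{i\alpha}=\la w_L\omega_i,\alpha^\vee\ra .
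\]
This proves the claim.

The dual of the $L$-module $V(\omega_i)^N$ has highest weight $-w_L\omega_i$, and $\mu$ is a character of $L$. Hence $V(\nu)^N$ is this dual twisted by $\mu$. It follows that $V(\omega_i)^N\otimes V(\nu)^N$ contains an $L$-eigenvector $\theta$ of weight $\mu$. Being fixed by $N$, it is a highest weight vector for $G$. By complete reducibility there is a $G$-equivariant linear map
\[
p:V(\omega_i)\otimes V(\nu)\to M_{E_i}\qquad\text{with}\qquad p(\theta)=f_{E_i}.
\]

The map $p$ sends $V(\omega_i)^N\otimes V(\nu)^N$ to $M_{E_i}^N=\kk f_{E_i}$. This restriction is a non-zero equivariant pairing between two simple $L$-modules, so it is non-degenerate. Thus there is a $T$-eigenvector $\eta\in V(\nu)^N$ with $p(v_{\omega_i}\otimes\eta)=f_{E_i}$. We define
\[
\psi_i(v)=p(v\otimes\eta)/f_{E_i}.
\]
This function is regular on $O^\circ$, and $\psi_i$ is $N$-equivariant because $N$ fixes $\eta$ and $f_{E_i}$. The other properties are immediate from the formula.
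\end{proof}

Fix a reduced expression $w_Lw_0=s_{i_1}\cdots s_{i_\ell}$. For $0\leq k\leq\ell$ let $\sigma_k=s_{i_1}\cdots s_{i_k}$, and for $k\geq1$ let $\beta_k=\sigma_{k-1}\alpha_{i_k}$. The $\beta_k$ are the positive roots which $(w_Lw_0)^{-1}$ makes negative, that is, the roots of $N$. Let $u_k:\kk\to N$ parametrize the root subgroup of $\beta_k$. The map
\[
(y_1,\dots,y_\ell)\mapsto u_\ell(y_\ell)\cdots u_1(y_1)
\]
is an isomorphism $\kk^\ell\to N$, and we may take $\Omega_N=dy_1\wedge\dots\wedge dy_\ell$. We set $R_k=\kk[A][y_1,\dots,y_k]$, so that $R_\ell=\kk[O^\circ]$.

Let $v_k\in V(\omega_{i_k})$ be a non-zero vector of weight $\sigma_k\omega_{i_k}$, and define
\[
x_k=\psi_{i_k}(v_k)\qquad(1\leq k\leq\ell),\qquad x_0=1.
\]
Let $k^-$ be the largest index $j<k$ with $i_j=i_k$, or $0$ if there is no such index. We say that $k$ is \emph{final} if $i_j\neq i_k$ for all $j>k$.

When $O$ is a flag variety, the following recursion is the usual one for chamber minors (see \cite{BZ97}, and \cite{GY23} for a systematic use of recursions of this shape). We check that it holds for our maps $\psi_i$.

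\begin{lem}\label{lem:triangular}
For $1\leq k\leq\ell$ there are $c_k\in\kk^*$ and $h_k\in R_{k-1}$ such that
\begin{equation}\label{eq:recursion}
x_k=c_k\,x_{k^-}\,y_k+h_k .
\end{equation}
The open subset $\TT=\{x_1\cdots x_\ell\neq0\}$ of $O^\circ$ is a torus chart with coordinates $x_1,\dots,x_\ell,a_1,\dots,a_m$. Moreover, for some $c\in\kk^*$,
\begin{equation}\label{eq:form}
\Omega_\TT=c\,\Omega_0\Big/\prod_{k\ \mathrm{final}}x_k .
\end{equation}
\end{lem}

\begin{proof}
If $j>k$, then $\sigma_k^{-1}\beta_j$ is positive because the expression is reduced. So, for every dominant $\lambda$, the subgroups $u_j(\kk)$ with $j>k$ fix the vectors of weight $\sigma_k\lambda$ in $V(\lambda)$.

Fix $k$ and write $i=i_k$. By the equivariance of $\psi_i$, the value of $x_k$ at the point of $N\times A$ with coordinates $(y,a)$ is
\[
x_k(y,a)=\psi_i\bigl(u_1(-y_1)\cdots u_k(-y_k)v_k\bigr)(1,a).
\]
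Set $v'=v_{k^-}$ if $k^->0$, and $v'=v_{\omega_i}$ otherwise. In both cases $v'$ has weight $\sigma_{k-1}\omega_i$ and $\psi_i(v')=x_{k^-}$. Since $\sigma_k^{-1}\beta_k=-\alpha_i$ and $\la\omega_i,\alpha_i^\vee\ra=1$, we have
\[
u_k(-y_k)v_k=v_k+c_ky_kv'\qquad\text{with } c_k\neq0 .
\]
We substitute this in the formula for $x_k$. The term $v_k$ gives a function $h_k\in R_{k-1}$. The other term gives $c_ky_kx_{k^-}$, because $v'$ is fixed by $u_j(\kk)$ for all $j\geq k$. This proves \eqref{eq:recursion}.

By induction on $k$, it follows that $x_k$ is a non-zero element of $R_k$ and that
\[
R_k[x_1^{-1},\dots,x_k^{-1}]=\kk[A][x_1^{\pm1},\dots,x_k^{\pm1}].
\]
For $k=\ell$ the left side is $\kk[\TT]$. It has dimension $\ell+m$, so the $x_k$ and the $a_j$ are algebraically independent and $\TT$ is a torus chart.

Finally, by \eqref{eq:recursion} the matrix $(\partial x_k/\partial y_j)$ is triangular, with diagonal entries $c_kx_{k^-}$. Hence $\Omega_\TT=\Omega_0\prod_k(c_kx_{k^-}/x_k)$. The non-zero indices $k^-$ are exactly the indices which are not final, each occurring once. This gives \eqref{eq:form}.
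\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the torus chart of Lemma \ref{lem:triangular}. It is $T$-stable because the $x_k$ are $T$-eigenfunctions.

For $1\leq i\leq r$ we set $t_i=x_kf_{E_i}$, where $k$ is the final index with $i_k=i$. If $i$ does not occur in the reduced expression, or if $i=0$, we set $t_i=f_{E_i}$. By Lemma \ref{lem:lift}, each $t_i$ is a non-zero element of $M_{E_i}$. By \eqref{eq:form} and Proposition \ref{prop:canonical},
\begin{equation}\label{eq:boundary}
\Gamma_X=\partial X+\sum_{i=0}^r\bigl(\dv_X(t_i/f_{E_i})+E_i\bigr).
\end{equation}
Each summand is effective by Corollary \ref{cor:effective} and \eqref{eq:poles}. Thus $\Gamma_X\geq\partial X\geq0$, and $\Gamma_X$ is reduced by \S\ref{sec:cluster}. This proves (1).

Let $U\subset O$ be the open subset where none of the sections $t_0,\dots,t_r$ vanishes. By \eqref{eq:boundary} it is $O\smallsetminus\Gamma_X$, so it contains $\TT$. We show that it is affine. The linear systems $M_{E_i}$ are $G$-stable, so they have no base points on $O$ and define a morphism
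\[
\Phi:O\to\prod_{i=0}^r\PP(M_{E_i}^*).
\]
For $g\in G$, let $W_g$ be the affine open subset of the target where none of the linear forms $gf_{E_i}$ vanishes. Fix a point of the target and an index $i$. The elements $g$ such that $gf_{E_i}$ does not vanish at this point form an open subset of $G$, which is not empty because the $gf_{E_i}$ span $M_{E_i}$. As $G$ is irreducible, the $W_g$ cover the target.

The support of $\sum_{i=0}^rE_i=\sum m_DD$ is the union of all the colors, so $\Phi^{-1}(W_g)=gO^\circ$ is affine. Hence $\Phi$ is an affine morphism. Since $U$ is the preimage of a product of complements of hyperplanes, it is affine.

The complement of the affine open subset $U$ in the variety $X\smallsetminus\Gamma_X$ is empty or has pure codimension one. It is contained in $X\smallsetminus O$, and all the prime divisors in $X\smallsetminus O$ are components of $\Gamma_X$. So it is empty, which proves (2).
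\end{proof}

\begin{cor}\label{cor:cluster}
Let $X$ be a spherical variety of dimension $n$. Then $K_X+\Gamma_X\sim0$, the pair $(X,\Gamma_X)$ is log canonical, and the closure of every non-open $G$-orbit is a log canonical centre. If $X$ is projective, then $(X,\Gamma_X)$ is of cluster type and its dual complex is a sphere of dimension $n-1$.
\end{cor}

\begin{proof}
The linear equivalence, the log canonicity and the cluster type follow from Theorem \ref{thm:main} and \S\ref{sec:cluster}. Let $Z$ be the closure of a non-open orbit. The normalized blow-up $X'$ of $X$ along $Z$ is again an embedding of $O$, and some component of $\partial X'$ dominates $Z$. By Theorem \ref{thm:main} this component has coefficient one in $\Gamma_{X'}$, so $Z$ is a log canonical centre. Finally, crepant birational projective log canonical pairs have homeomorphic dual complexes (see \cite{dFKX17}), and that of $(\PP^n,\Sigma)$ is the boundary of an $n$-simplex.
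\end{proof}

\begin{rem}\label{rem:symmetric}
Let $X$ be the space of symmetric $q\times q$ matrices, an embedding of $GL_q/O_q$. The colors are defined by the leading principal minors of sizes $1,\dots,q-1$. For a suitable reduced expression, a system of coordinates of $\TT$ consists of all the minors with columns $1,\dots,i$ and with $i$ consecutive rows, for $1\leq i\leq q$. The divisor $\Gamma_X$ is defined by the $q$ minors among them which involve the last row.
\end{rem}

\begin{rem}\label{rem:triple}
The choice made in Proposition \ref{prop:choice} matters. Let $O$ be the quotient of $SL_2^3$ by the diagonal subgroup. Denote the rows of the $i$-th matrix, up to sign, by $e_i$ and $e_i'$, so that $e_i$ is $B$-semi-invariant and the determinant $[e_i,e_i']$ is $1$. There are three colors $D_{12}$, $D_{23}$ and $D_{31}$, all of type $a$, with equations $f_{ij}=[e_i,e_j]$.

If we assign them in this order to $\alpha_1,\alpha_2,\alpha_3$, then $\TT$ has as coordinates the $f_{ij}$ together with $[e_1',e_2]$, $[e_2',e_3]$ and $[e_3',e_1]$. The last three functions define $\Gamma_O$. If instead we assign $D_{12}$ to both $\alpha_1$ and $\alpha_2$, we still obtain a torus chart, but by \eqref{eq:form} its volume form vanishes along $D_{12}$.
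\end{rem}

\section{Exchange relations}

We now study the divisors outside $\TT$. We treat first those which meet $U$, and then, on a factorial affine embedding, the components of the boundary.

\subsection{The adjacent tori}

\begin{thm}\label{thm:exchange}
Let $\TT\subset U$ be as in Theorem \ref{thm:main}, and let $Z$ be an irreducible component of $U\smallsetminus\TT$. Choose coordinates $z_1,\dots,z_n$ on $\TT$ such that $d=\ord_Zz_1$ is positive and $\ord_Zz_j=0$ for $j>1$. Then there is an irreducible Laurent polynomial $F(z_2,\dots,z_n)$ such that, with $z_1'$ defined by
\[
z_1z_1'=F^d,
\]
the functions $z_1',z_2,\dots,z_n$ are the coordinates of a torus chart $\TT_Z\subset U$ which meets $Z$. Moreover
\[
\kk[U]=\kk[\TT]\cap\bigcap_Z\kk[\TT_Z].
\]
\end{thm}

Here we only use that $U$ is smooth and affine and that $\Omega_\TT$ is a volume form on it. The argument follows the interpretation of mutations as blow-ups given in \cite{GHK15} and \cite{Co23}.

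Coordinates as in the statement exist for any prime divisor $Z$ of a normal variety which is disjoint from a torus chart $\TT$. Indeed, if $\ord_Z$ were zero on all the characters of $\TT$, this valuation would have a centre on $\TT$, and $Z$ would meet $\TT$.

\begin{lem}\label{lem:order}
Let $\TT$ be a torus chart of a normal variety, let $Z$ be a prime divisor disjoint from $\TT$, and choose $z_1,\dots,z_n$ and $d$ as above. Let $C\subset\Gm^{n-1}$ be the closure of the image of $Z$ under $(z_2,\dots,z_n)$, and let $e$ be its codimension.
\begin{enumerate}
\item If $e=0$, then $\ord_Z\Omega_\TT=-1$, and the restriction of $\ord_Z$ to $\kk[\TT]$ is $d$ times the order in $z_1$.
\item If $e>0$, then $\ord_Z\Omega_\TT\geq0$. If equality holds, then $e=1$ and an irreducible equation of $C$ has order one along $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
If $e=0$, the restrictions of $z_2,\dots,z_n$ to $Z$ are algebraically independent. So the residue of $\Omega_\TT$, which is $d$ times the restriction of $\dlog z_2\wedge\dots\wedge\dlog z_n$, is not zero. Moreover every non-zero Laurent polynomial in $z_2,\dots,z_n$ has order zero along $Z$. This proves (1).

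Let $e>0$. In the local ring of $\Gm^{n-1}$ at the generic point of $C$, choose regular parameters $g_1,\dots,g_e$ and units $g_{e+1},\dots,g_{n-1}$ which lift a transcendence basis of $\kk(C)$. Their differentials form a basis of the module of differentials of this ring. Hence $\Omega_\TT$ is the product of a unit along $Z$ and of
\[
g_1\cdots g_e\,\dlog z_1\wedge\dlog g_1\wedge\dots\wedge\dlog g_{n-1}.
\]
Thus $\ord_Z\Omega_\TT\geq\sum_{j\leq e}\ord_Zg_j-1$. Each term of the sum is positive, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
The component $Z$ is a divisor because $\TT$ is affine, and $\ord_Z\Omega_\TT=0$ by Theorem \ref{thm:main}. By Lemma \ref{lem:order}, $C$ is a hypersurface whose irreducible equation $F$ has order one along $Z$. So $z_1'=F^d/z_1$ has order zero along $Z$. Let
\[
\TT_Z=\Spec\kk[z_1'^{\pm1},z_2^{\pm1},\dots,z_n^{\pm1}].
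\]
Its invariant volume form is $-\Omega_\TT$, because $F$ does not depend on $z_1$.

The birational map $U\dashrightarrow\TT_Z$ is regular at the generic point of $Z$. It is \'etale there, since it identifies two volume forms. Hence $\ord_Z$ is the valuation of a prime divisor of $\TT_Z$, and this divisor must be $\{F=0\}$. We have $\kk[U]\subset\kk[\TT]\subset\kk[\TT_Z][F^{-1}]$, and the elements of $\kk[U]$ have no pole along $Z$. Therefore $\kk[U]\subset\kk[\TT_Z]$.

As $U$ is affine, this inclusion defines a birational morphism $\TT_Z\to U$. It is \'etale, again because it identifies two volume forms, so it is an open immersion by Zariski's main theorem. Its image contains the generic point of $Z$. Thus $\TT$ and the $\TT_Z$ cover $U$ outside a closed subset of codimension at least two, and the last assertion follows from the normality of $U$.
\end{proof}

\subsection{Factorial affine spherical varieties}

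\begin{cor}\label{cor:factorial}
Let $X$ be an affine spherical variety of dimension $n$ whose coordinate ring is factorial. There are integers $0\leq p\leq q\leq n$ and algebraically independent functions $z_1,\dots,z_n\in\kk[X]$, with $z_1,\dots,z_q$ prime and the others invertible, such that the following holds. For each $j\leq p$ there is an irreducible polynomial $F_j$ in the $z_i$ with $i\neq j$, divisible by none of them, and
\[
\kk[X]=\mathcal L_0\cap\mathcal L_1\cap\dots\cap\mathcal L_p .
\]
Here
\[
\mathcal L_0=\kk[z_1^{\pm1},\dots,z_p^{\pm1},\,z_{p+1},\dots,z_q,\,z_{q+1}^{\pm1},\dots,z_n^{\pm1}],
\]
and $\mathcal L_j$ is obtained from $\mathcal L_0$ by replacing $z_j$ with $z_j'=F_j/z_j$.
\end{cor}

\begin{proof}
Let $Z_1,\dots,Z_q$ be the components of $X\smallsetminus\TT$, numbered so that $\Gamma_X=Z_{p+1}+\dots+Z_q$. Let $z_j$ be an equation of $Z_j$. By factoriality, $\kk[\TT]^*/\kk^*$ is the direct sum of $\kk[X]^*/\kk^*$ and of the free abelian group on $z_1,\dots,z_q$. So we can complete these functions to a system of coordinates of $\TT$ with units of $\kk[X]$.

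For $j\leq p$ we apply Theorem \ref{thm:exchange} to $Z_j\cap U$. We have $d=1$. After multiplication by a monomial, we can suppose that $F_j$ is a polynomial divisible by no variable.

Let $p<i\leq q$. The form $\Omega_\TT$ has a pole along $Z_i$, so by Lemma \ref{lem:order} the valuation $\ord_{Z_i}$ is the order in $z_i$ on $\kk[\TT]$. In particular $\ord_{Z_i}z_j'=0$. The same lemma, applied to the chart $\TT_{Z_j}$, shows that $\ord_{Z_i}$ is also the order in $z_i$ on $\kk[\TT_{Z_j}]$. Thus $\mathcal L_0$ and $\mathcal L_j$ consist of the elements of $\kk[\TT]$ and $\kk[\TT_{Z_j}]$ which have no pole along $\Gamma_X$. Since $\kk[X]$ consists of the elements of $\kk[U]$ with the same property, we conclude by Theorem \ref{thm:exchange}.
\end{proof}

\begin{rem}
Let $X$ be a projective spherical variety with free class group, for example a smooth one. Its Cox ring is finitely generated, and its spectrum is spherical under the product of $G$ and a torus (see \cite{Br07}). This ring is factorial by \cite{EKW04}. So Corollary \ref{cor:factorial} applies to it, and in particular to the Cox ring of every wonderful variety.
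\end{rem}

\section{Final remarks}

We have not proved that the rings of Corollary \ref{cor:factorial} are cluster algebras in the sense of Fomin and Zelevinsky. The $F_j$ are binomials in small examples. For the symmetric matrices $(s_{ij})$ of size two, the only exchange relation is $s_{11}s_{22}=\det+s_{12}^2$. In Remark \ref{rem:triple}, the relations are $f_{12}\,[e_1',e_3]=f_{23}-f_{31}\,[e_1',e_2]$ and its cyclic permutations. In general our argument gives only irreducible polynomials, as in the seeds of \cite{LP16}. We do not know whether the choices can always be made so that they are binomials.

The pair $\TT\subset U$ depends a priori on the assignment of the colors, on the maps $\psi_i$ and on the reduced expression. By \eqref{eq:boundary}, the last choice does not affect $U$. Indeed, up to a scalar, $t_i/f_{E_i}$ is the image under $\psi_i$ of a vector of weight $w_Lw_0\omega_i$, for $1\leq i\leq r$. Thus every reduced expression of $w_Lw_0$ gives a torus chart of the same affine variety.

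The hypothesis on the characteristic is used in Propositions \ref{prop:luna} and \ref{prop:canonical}, in the complete reducibility needed for Lemma \ref{lem:lift}, and in Lemma \ref{lem:order}. We make no claim in positive characteristic.

\end{document}
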